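# The oracle property of folded-concave penalized likelihood at nearly linear sparsity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fan and Lv proved the oracle property for folded-concave penalized likelihood in generalized linear models with $s=o(n^{1/3})$ nonzero coefficients. For bounded, well-conditioned deterministic designs, we show that the sharp range for their estimator is $s=o(n^{1/2})$. We then pass this barrier by adjusting the responses with an extension of Firth's correction to arbitrary order. For logistic regression, the adjusted estimator recovers the support and is asymptotically normal with the oracle covariance whenever $s\log(p\vee n)(\log n)^8=o(n)$ and the signals exceed $C\sqrt{\log(p\vee n)/n}$. For $p\ge n^2$, the signal condition is optimal up to a constant and the sparsity condition is optimal up to the factor $(\log n)^8$. The estimator is the limit of a geometrically convergent sequence of convex programs started at zero.

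## 1. Introduction

Let $y_1,\dots,y_n$ be independent with laws $P_{\theta_{0i}}$, where
$$P_\vartheta(dy)=e^{\vartheta y-b(\vartheta)}\nu(dy),\qquad \theta_0=X\beta_0 ,$$
and $X$ is a deterministic $n\times p$ matrix. A known dispersion parameter can be absorbed by rescaling. Put $S_0=\operatorname{supp}\beta_0$, $s=|S_0|\ge1$ and $\ell=\log(p\vee n)$. The penalized likelihood is
$$\mathcal Q(\beta;y)=\mathcal L(\beta;y)-\sum_j p_\lambda(|\beta_j|),\qquad 
\mathcal L(\beta;y)=\frac1n\sum_i\{y_i(X\beta)_i-b((X\beta)_i)\}.$$
An estimator has the *oracle property* if its support is $S_0$ with probability tending to one, and its linear contrasts are asymptotically normal, centred at the truth, with covariance given by the inverse Fisher information of the true submodel.

### Previous results

Fan and Lv [1, Theorem 4] prove that some local maximizer of $\mathcal Q$ has the oracle property. They require $s=o(n^{1/3})$, $\log p=O(n^\alpha)$ with $\alpha<1/2$, and signals much larger than both $\sqrt{s/n}$ and $\sqrt{n^{\alpha-1}\log n}$. The strongest later results I know are these.

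* Fan, Xue and Zou [2] show that local linear approximation finds the oracle maximum likelihood estimator (MLE). Their logistic bound needs $s\ll\sqrt n$. The algorithms of [3, 4] attain oracle estimation rates, and their benchmark is again the oracle MLE.
* Loh and Wainwright [5] show, without incoherence conditions, that the oracle MLE is the unique stationary point. For generalized linear models (GLMs) they need $n\gtrsim s^3\log p$.
* Li and Lu [6] prove selection consistency and an oracle Bernstein–von Mises theorem for fixed-design logistic regression at signal level $\sqrt{\log p/n}$. Their conditions include $s^2\log p=o(n)$.
* Even when the support is known, the MLE meets a barrier at $s\asymp\sqrt n$ (Portnoy [7]). For i.i.d. data, Lin, Su, Mou, Ding and Wainwright [8] use the jackknife to reach $n^{2/3}$, up to logarithms.

Nearly linear dimension has been reached under other structural assumptions: least squares [9], Gaussian covariates [10], smooth functionals in certain i.i.d. models [11, 12], and fixed-effect models with boundedly many nuisance parameters per block of observations [13]. I know of no such result for logistic or Poisson regression with a general deterministic design, even with known support.

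### What is new

We define a response adjustment of any order $K$. Order $1$ is no adjustment, and order $2$ is Firth's [14]. Consider bounded responses, a design with bounded entries satisfying standard eigenvalue conditions, and signals at least $C\sqrt{\ell/n}$. Theorem 2 then gives the oracle property in the following ranges.

| Order | Range |
|---|---|
| $K=1$ (the estimator of [1]) | $s=o(\sqrt n)$ and $s\ell=o(n)$ |
| fixed $K\ge2$ | $s=o(n^{K/(K+1)}/\log n)$ and $s\ell=o(n)$ |
| $K=\lceil\log n\rceil$ | $s\ell(\log n)^8=o(n)$ |

For unbounded responses, as in Poisson regression, the last line becomes $s\ell(\log n)^{12}=o(n)$. Theorem 1 treats known support and assumes only curvature and small leverage of the design.

For $K\ge2$ the estimator differs from that of [1]. Proposition 8 shows that a change is necessary. Our hypotheses are also not formally nested with those of [1]. We assume uniformly subexponential responses, a leverage bound, and a penalty of SCAD or MCP type. We drop their conditions on third derivatives and on the correlation between active and inactive columns.

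Computing by adjusted responses comes from [14, 15], and iterated score adjustments for stratified models appear in [16]. The algorithm is local linear approximation [17], analysed by a contraction argument as in [18, 4]. The main new ingredient is Proposition 6, which bounds the adjustments of every order in terms of leverage.

## 2. The estimator and the theorems

We write $|\cdot|_1,|\cdot|_2,|\cdot|_\infty$ for vector norms, $|\cdot|_{\rm op},|\cdot|_F$ for matrix norms, and $\|\cdot\|_q$ for the $L^q$ norm of a random variable. Scalar functions act on vectors coordinatewise.

Let $\mu=b'$ and $W(\theta)=\operatorname{diag}\mu'(\theta)$. For $S\subset\{1,\dots,p\}$, let $V_S$ be the column space of $X_S$, let $\Pi_S$ be the orthogonal projection onto it, and put
$$R_S(\theta)=X_S\{X_S^\top W(\theta)X_S\}^{-1}X_S^\top ,\qquad R_\emptyset=0.$$
Throughout, $B\ge1$ is a fixed constant.

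### The adjustment

If $|y|\le B$ almost surely (the *bounded case*), put $M=B$. Otherwise put $M=6B\log n$. Let $\bar y=y\mathbf 1\{|y|\le M\}$, and let $\sigma_j(\vartheta)$ be the $j$th central moment of $\bar y$ under $P_\vartheta$. Define a linear functional on polynomials in $u=(u_1,\dots,u_n)$ by
$$\mathbb E_\theta\prod_i u_i^{j_i}=\prod_i\sigma_{j_i}(\theta_i).$$

Fix $S$. We define vectors $c_k(\theta)$, and vector-valued polynomials $F_k,G_k,\zeta_k$ in $u$ whose coefficients depend on $\theta$. Here $\theta$ is a free $n$-dimensional variable, not restricted to $V_S$. Start with
$$c_1=0,\qquad G_1=u,\qquad \zeta_1=R_S(\theta)u .$$
For $k\ge2$, with $[t^k]$ denoting the Taylor coefficient at $t=0$, put
$$H_k(t,z)=-\{\mu(\theta+z)-\mu(\theta)-W(\theta)z\}+\sum_{l=2}^{k-1}t^l\{c_l(\theta+z)-c_l(\theta)\},\tag{1}$$
$$F_k=[t^k]\,H_k\Big(t,\sum_{j<k}t^j\zeta_j\Big),\qquad c_k=-\mathbb E_\theta F_k,\qquad G_k=F_k+c_k,\qquad \zeta_k=R_S(\theta)G_k.\tag{2}$$
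The *adjustment of order $K$* is $c^S=\sum_{k\le K}c_k$. Note that $c^\emptyset=0$.

The vector $\zeta_k$ will be the $k$th term in the expansion of the estimation error. Like a counterterm in perturbative renormalization, $c_k$ is chosen to make that term have mean zero. In the bounded case $c_{2,i}=\frac12\mu''(\theta_i)R_S(\theta)_{ii}$, which is Firth's adjustment.

By induction, using $\partial R_{ij}/\partial\theta_l=-R_{il}\mu''(\theta_l)R_{lj}$, each coordinate of $c_k$ is a sum over $O_k(1)$ indices of products of entries of $R_S$ and derivatives of $\mu$ and the $\sigma_j$. Given these scalar functions, $c^S$ is therefore computable in polynomial time for fixed $K$. I make no such claim for $K=\lceil\log n\rceil$.

### Conditions

**(A1)** There is a closed interval $J$ with $E_\vartheta e^{|y|/B}\le2$ for all $\vartheta\in J$. The set $\Omega\subset J^n$ is closed and convex, and contains the cube $\{\theta:|\theta-\theta_0|_\infty\le1/B\}$.

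For logistic regression one may take $J=\mathbb R$. For Poisson regression $J$ may be any closed interval bounded above. For a general regular family it may be any compact interval of natural parameters.

Given $h=h_n>0$, call $S$ *regular* if $X_S$ has full column rank and
$$\max_i(\Pi_S)_{ii}\le h,\qquad v^\top W(\theta)v\ge|v|_2^2/B\quad(v\in V_S,\ \theta\in\Omega).$$
Subsets of regular sets, including $\emptyset$, are regular.

**(A2)** $S_0$ is regular.

**(A3)** $K^8M^4h\ell\to0$, and one of the following holds:

* (i) $K=1$ and $hs\to0$;
* (ii) $K\ge2$ is fixed and $n(M^2h\log n)^{K+1}\to0$;
* (iii) $K=\lceil\log n\rceil$.

**Theorem 1 (known support).** *Assume (A1)–(A3). With probability tending to one, the equation*
$$X_{S_0}^\top\{y+c^{S_0}(X\beta)-\mu(X\beta)\}=0\tag{3}$$
*has exactly one solution $\beta^*$ with $\operatorname{supp}\beta^*\subset S_0$ and $X\beta^*\in\Omega$. Let $\mathcal I=X_{S_0}^\top W(\theta_0)X_{S_0}$. For all deterministic unit vectors $v=v_n\in\mathbb R^s$,*
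$$v^\top\mathcal I^{1/2}(\beta^*-\beta_0)_{S_0}=v^\top\mathcal I^{-1/2}X_{S_0}^\top\{y-\mu(\theta_0)\}+o_P(1)\ \Rightarrow\ N(0,1).\tag{4}$$
*Moreover $|X(\beta^*-\beta_0)|_2=O_P(\sqrt s)$ and $|X(\beta^*-\beta_0)|_\infty=o_P(1)$.*

By the Cramér–Wold device, (4) gives the multivariate limit in [1, Theorem 4]. The last bound makes the plug-in information consistent in relative operator norm, so Wald intervals are valid.

For selection, let the penalty be continuously differentiable on $[0,\infty)$, with
$$0\le p_\lambda'\le\lambda,\qquad p'_\lambda\ge\lambda/2\ \text{ on }[0,a\lambda/2],\qquad p'_\lambda=0\ \text{ on }[a\lambda,\infty)$$
for some $a\ge1$. SCAD and MCP qualify. Write $X_j$ for the $j$th column of $X$.

**(A4)** $|X_j|_2^2\le Bn$ for all $j$, and $X_{S_0}^\top X_{S_0}\succeq (n/B)I$. In the unbounded case, also $\max_{i,j}|x_{ij}|\le B\sqrt{n/\ell}$.

**(A5)** Every $S$ with $|S|\le2s$ is regular, and
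$$\begin{aligned}
|Xv|_2^2&\le Bn|v|_2^2&&\text{for all $2s$-sparse } v,\\
v^\top X^\top W(\theta)Xv&\ge n|v|_2^2/B&&\text{for }\theta\in\Omega,\ |v|_1\le13\sqrt s\,|v|_2 .
\end{aligned}\tag{5}$$

The algorithm starts from $\beta^{(0)}=0$, $c^{(0)}=0$ and iterates
$$\begin{aligned}
\beta^{(m+1)}&\in\arg\max_{X\beta\in\Omega}\Big\{\mathcal L(\beta;y+c^{(m)})-\sum_jp'_\lambda(|\beta_j^{(m)}|)\,|\beta_j|\Big\},\\
\hat S^{(m+1)}&=\{j:|\beta_j^{(m+1)}|>a\lambda/2\},\qquad c^{(m+1)}=c^{\hat S^{(m+1)}}(X\beta^{(m+1)}).
\end{aligned}\tag{6}$$
Only the algorithm needs to know $\Omega$, which would typically be a box or a ball centred at the origin. For the existence statements, $\Omega$ may be the cube in (A1).

**Theorem 2 (oracle property).** *There is $C_0=C_0(B)\ge1$ with the following property. Assume (A1)–(A4) and*
$$\lambda\ge C_0\sqrt{\ell/n},\qquad \min_{j\in S_0}|\beta_{0j}|\ge2a\lambda .$$
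*Then the following hold with probability tending to one, where $\beta^*$ is the asymptotically normal estimator of Theorem 1.*

*(a) $\operatorname{supp}\beta^*=S_0$ and $|\beta^*-\beta_0|_\infty\le\frac14C_0\sqrt{\ell/n}$. Moreover $\beta^*$ is a strict local maximizer in $\mathbb R^p$ of $\mathcal Q(\,\cdot\,;y+c^{S_0}(X\beta^*))$. For $K=1$ this function is $\mathcal Q(\,\cdot\,;y)$.*

*(b) If also (A5) holds and $a\ge16B$, the iterates (6) are well defined and*
$$|\beta^{(m)}-\beta^*|_2\le6B\lambda\sqrt s\,2^{-m}\qquad(m\ge1).$$
*In particular their limit has the oracle property.*

Suppose that the entries of $X$ are bounded and that (A1) and (5) hold. Since $\mu'$ is bounded on $J$, we have $X_S^\top X_S\succeq(n/C)I$ for $|S|\le2s$. Hence $(\Pi_S)_{ii}\le Cs\max_j x_{ij}^2/n$. Also $v^\top W(\theta)v\ge|v|_2^2/B^2$ on $V_S$. After enlarging $B$, conditions (A2), (A4) and (A5) hold with $h=O(s/n)$, and (A3) gives the table in Section 1.

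## 3. Analytic preliminaries

In Sections 3–6, $C$ denotes constants depending only on $B$.

Let $\mathbb D_r=\{\vartheta\in\mathbb C:\operatorname{dist}(\vartheta,J)<r\}$. Let $\Omega_r\subset\mathbb C^n$ be the open $r$-neighbourhood of $\Omega$ in the norm $|\cdot|_\infty$. Both sets are convex.

Put $r_*=1/(4B)$. For $\vartheta\in J$ and $|z|\le r_*$, convexity and (A1) give $E_\vartheta e^{|zy|}\le5/4$. Hence $|E_\vartheta e^{zy}|\ge3/4$. Thus $P_{\vartheta+z}=e^{zy}P_\vartheta/E_\vartheta e^{zy}$ is a complex measure of mass one and total variation at most $2$. It follows that $\mu$ and the $\sigma_j$ extend holomorphically to $\mathbb D_{r_*}$, with
$$|\mu|\le C,\qquad \sigma_0=1,\qquad\sigma_1=0,\qquad|\sigma_j|\le2(3M)^j\le(6M)^j\quad(j\ge1).$$
By Cauchy's estimates, $\mu',\mu'',\mu'''$ are bounded on $\mathbb D_{r_*/2}$. Fix $r=r(B)\le r_*/2$ such that $|\mu'(\vartheta+z)-\mu'(\vartheta)|\le1/(2B)$ for $\vartheta\in J$ and $|z|\le r$.

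For regular $S,S'$ and $\theta,\theta'\in\Omega_r$, put
$$d=|\theta-\theta'|_2+\sqrt{|S\triangle S'|/h}.$$
A prime on $R$, $W$, or an object in (1)–(2) means that it is formed from $(S',\theta')$.

**Lemma 3.** *The matrix $R=R_S(\theta)$ is symmetric and holomorphic on $\Omega_r$. Its $i$th row has norm at most $C(\Pi_S)_{ii}^{1/2}\le C\sqrt h$. Moreover $|R|_{\rm op}\le C$ and $|R-R'|_F\le C\sqrt h\,d$.*

*Proof.* Let the columns of $U$ be a real orthonormal basis of $V_S$. Then $R=U(U^\top WU)^{-1}U^\top$. The matrix $U^\top WU$ is within $1/(2B)$ in operator norm of a real matrix that is $\succeq I/B$. Its inverse therefore has norm at most $2B$. This gives all claims except the last.

If $S=S'$, then $R-R'=R(W'-W)R'$. By the row bound, its Frobenius norm is at most $C\sqrt h\,|\theta-\theta'|_2$.

If $\theta=\theta'$ and $S'\subset S$, block inversion shows that $R-R'$ has rank at most $|S\setminus S'|$. So $|R-R'|_F\le C|S\setminus S'|^{1/2}$. The general case follows by passing through $S\cap S'$. ∎

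We will need concentration for polynomials in possibly discrete noise, together with smooth dependence on $\theta$. We obtain both by replacing the noise with smooth complex variables that have the same moments.

**Lemma 4.** *Let $g\sim N(0,I_n)$. There are bounded smooth random vectors $\varepsilon^\theta=\varepsilon^\theta(g)\in\mathbb C^n$, for $\theta\in\Omega_r$, such that*
$$Ef(\varepsilon^\theta)=\mathbb E_\theta f\qquad\text{for every polynomial }f.$$
*The coordinate $\varepsilon_i^\theta$ depends only on $(\theta_i,g_i)$, and*
$$|\partial_{g_i}\varepsilon_i^\theta|\le CM,\qquad|\partial_{g_i}(\varepsilon_i^\theta-\varepsilon_i^{\theta'})|\le CM|\theta_i-\theta_i'|.$$

*Proof.* For $\vartheta\in\mathbb D_{r_*}$ put $\alpha_j=\sigma_j(\vartheta)/(6M)^j$, so that $|\alpha_j|\le1$. For $|w|<1$ define
$$\psi(w)=w\exp\Big(\sum_{j\ge2}\alpha_jw^j/j\Big),\qquad\text{so that}\qquad\frac{\psi'(w)}{\psi(w)}=\sum_{j\ge0}\alpha_jw^{j-1}.$$
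For $|w|\le1/2$ the exponent has modulus at most $\log2-\frac12<0.2$. In particular $|\psi|>1/3$ on $|w|=1/2$.

By Rouché's theorem, for $|\omega|<1/3$ the equation $\psi(w)=\omega$ has exactly one root $\chi(\vartheta,\omega)$ in $|w|<1/2$, and this root is simple. So $\chi$ is jointly holomorphic. It is injective in $\omega$, vanishes at $\omega=0$, and satisfies $|\chi|\ge e^{-0.2}|\omega|$.

Put $z(\vartheta,\varphi)=6M/\chi(\vartheta,e^{\mathrm i\varphi}/4)$. The substitution $\omega=\psi(w)$ gives
$$\frac1{2\pi}\int_0^{2\pi}z^j\,d\varphi=\frac{(6M)^j}{2\pi \mathrm i}\oint_{|\omega|=1/4}\chi^{-j}\frac{d\omega}\omega=(6M)^j\operatorname*{Res}_{w=0}\frac{\psi'(w)}{w^j\psi(w)}=\sigma_j(\vartheta).$$
The function $6M/\chi$ is bounded by $CM$ on $\mathbb D_{r_*}\times\{1/6<|\omega|<1/3\}$. Cauchy's estimates give $|\partial_\varphi z|+|\partial_\vartheta\partial_\varphi z|\le CM$ for $\vartheta\in\mathbb D_r$.

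Take $\varepsilon_i^\theta=z(\theta_i,2\pi\Phi(g_i))$, where $\Phi$ is the standard normal distribution function. ∎

We use the Maurey–Pisier inequality [19, Theorem 2.2]. If $f$ is a smooth Lipschitz map from $\mathbb R^n$ to a finite-dimensional real vector space, $\Lambda$ is a convex function on that space, and $\tilde g$ is an independent copy of $g$, then
$$E\Lambda(f(g)-Ef(g))\le E\Lambda\big(\tfrac\pi2Df(g)\tilde g\big).$$
For a fixed complex matrix $L$ and $q\ge2$, we also have $\||L\tilde g|_2\|_q\le C\sqrt q\,|L|_F$. Combining these facts with Lemmas 3 and 4, we get, for every polynomial map $G$ with $\mathbb E_\theta G=0$,
$$\big\||LG(\varepsilon^\theta)|_2\big\|_q\le CM\sqrt q\,|L|_F\,\big\||D_uG(\varepsilon^\theta)|_{\rm op}\big\|_q,\tag{7}$$
and also
$$\big\||R'(\varepsilon^\theta-\varepsilon^{\theta'})|_2\big\|_q\le CM\sqrt{qh}\,|\theta-\theta'|_2.\tag{8}$$

## 4. Bounds of all orders

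Let $n\ge8$, $1\le K\le n$ and $q\ge\log n$. Put
$$Q=Kq,\qquad\delta=\delta_0K^{-3},\qquad\eta=\eta_q=AK^{7/2}M\sqrt{hq},\qquad\rho=\frac r{3K},\qquad r_k=r-k\rho .$$
We will choose first $\delta_0\in(0,r/3)$ small and then $A$ large, both depending only on $B$. In this section, constants $C$ do not depend on $\delta_0$ or $A$. Note that $K\delta<\rho$.

By induction, the $c_k$ and the coefficients of $F_k,G_k,\zeta_k$ are holomorphic on $\Omega_r$ and real for real $\theta$. Also $\mathbb E_\theta G_k=0$. Our aim is the bound
$$|c_k|_\infty\le\delta\eta^k,\qquad|c_k-c_k'|_2\le\delta\eta^kd\qquad(S,S'\text{ regular};\ \theta,\theta'\in\Omega_{r_k}).\tag{9}$$

**Lemma 5.** *Let $2\le k\le K+1$, and suppose (9) holds at all orders below $k$. For $\theta,\theta'\in\Omega_{r_k}$, $|t|\le1/\eta$ and $|z|_\infty\le K\delta$,*
$$|H_k(t,z)|_\infty\le C\delta_0\delta,\qquad|H_k(t,z)-H'_k(t,z)|_2\le C\delta_0\delta d,\qquad|D_zH_k(t,z)|_{\rm op}\le CK\delta .$$

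*Proof.* Since $\mu''$ and $\mu'''$ are bounded, the first term of (1) contributes at most $C(K\delta)^2$, $C(K\delta)^2d$ and $CK\delta$ to the three quantities. Here $(K\delta)^2\le\delta_0\delta$.

Now let $l<k$. For complex $w$ with $|w|<\rho/(K\delta)$, both $\theta+wz$ and $\theta'+wz$ lie in $\Omega_{r_l}$. This common translation leaves $d$ unchanged. Apply the Schwarz lemma and (9) to
$$w\mapsto c_l(\theta+wz)\quad\text{in }|\cdot|_\infty,\qquad w\mapsto c_l(\theta+wz)-c_l'(\theta'+wz)\quad\text{in }|\cdot|_2 .$$
Their increments between $w=0$ and $w=1$ are at most $2\delta\eta^lK\delta/\rho$ and $2\delta\eta^ld\,K\delta/\rho$ respectively. Multiply by $|t|^l$ and sum over $l$. Since $2K^2\delta^2/\rho=6\delta_0\delta/r$, the first two bounds follow.

Finally, (9) gives $|Dc_l|_{\rm op}\le\delta\eta^l$ on $\Omega_{r_l}$. This proves the third bound. ∎

**Proposition 6.** *For suitable $\delta_0$ and all sufficiently large $A$, (9) holds for $1\le k\le K$. Moreover, for regular $S,S'$ and $\theta,\theta'\in\Omega_{r_k}$,*
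$$\big\||\zeta_k|_\infty\big\|_{Q/k}\le\delta\eta^k,\qquad\big\||\zeta_k-\zeta_k'|_2\big\|_{Q/k}\le\delta\eta^kd,\qquad\big\||D_uG_k|_{\rm op}\big\|_{Q/(k-1)}\le\eta^{k-1}.\tag{10}$$
*Here unprimed polynomials are evaluated at $\varepsilon^\theta$, primed ones at $\varepsilon^{\theta'}$, and $Q/0=\infty$.*

*Proof.* We use induction on $k$. Two facts will be used repeatedly:
$$M\sqrt{Qh}=\frac{\delta\eta}{A\delta_0},\qquad\big\||Y|_\infty\big\|_{Q/k}\le n^{k/Q}\max_i\|Y_i\|_{Q/k}\le e\max_i\|Y_i\|_{Q/k}.\tag{11}$$

For $k=1$ we have $c_1=0$ and $D_uG_1=I$. The bound on $\zeta_1$ follows from (7), applied to each row of $R$, and (11). The bound on
$$\zeta_1-\zeta_1'=(R-R')\varepsilon^\theta+R'(\varepsilon^\theta-\varepsilon^{\theta'})$$
follows from Lemma 3, (7), (8) and (11).

Let $2\le k\le K$, and assume the proposition at all lower orders.

*Step 1: a random radius.* Let $\tau$ be the smallest number $\tau\ge\eta$ such that, for all $j<k$,
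$$|\zeta_j|_\infty\le\delta\tau^j,\qquad|\zeta_j'|_\infty\le\delta\tau^j,\qquad|\zeta_j-\zeta_j'|_2\le\delta\tau^jd,\qquad|D_uG_j|_{\rm op}\le\tau^{j-1}.$$
By the induction hypothesis, $\tau$ is the maximum of at most $4K$ random variables, each with $L^Q$ norm at most $\eta$. So $E\tau^Q\le4K\eta^Q$, and
$$\|\tau^j\|_{Q/j}\le(4K)^{1/q}\eta^j\le C\eta^j\qquad(1\le j\le K).\tag{12}$$

*Step 2: pointwise bounds on $F_k$.* Put $Z(t)=\sum_{j<k}t^j\zeta_j$ and $Z'(t)=\sum_{j<k}t^j\zeta'_j$. For $|t|\le1/\tau$,
$$|Z|_\infty,\ |Z'|_\infty\le K\delta,\qquad|Z-Z'|_2\le K\delta d,\qquad|D_uZ|_{\rm op}\le CK/\tau .$$
Lemma 5 and the chain rule give
$$|H_k(t,Z)|_\infty\le C\delta_0\delta,\qquad|H_k(t,Z)-H_k'(t,Z')|_2\le C(\delta_0\delta+K^2\delta^2)d,$$
$$|D_u\{H_k(t,Z)\}|_{\rm op}\le CK^2\delta/\tau .$$
Apply Cauchy's coefficient estimate on the circle $|t|=1/\tau$, and use $K^2\delta\le\delta_0$. We obtain
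$$|F_k|_\infty\le C\delta_0\delta\tau^k,\qquad|F_k-F_k'|_2\le C\delta_0\delta\tau^kd,\qquad|D_uF_k|_{\rm op}\le C\delta_0\tau^{k-1}.\tag{13}$$

*Step 3: closing the induction.* By Lemma 4, $c_k=-EF_k$ and $c_k'=-EF_k'$. Also $D_uG_k=D_uF_k$. For small $\delta_0$, (12) and (13) therefore give (9), the third bound in (10), and
$$\big\||R'(G_k-G_k')|_2\big\|_{Q/k}\le C\delta_0\delta\eta^kd\le\tfrac12\delta\eta^kd .$$
Since $G_k$ is centred, (7), Lemma 3 and (11) give
$$\big\||RG_k|_\infty\big\|_{Q/k}\le\frac{C\delta\eta^k}{A\delta_0},\qquad\big\||(R-R')G_k|_2\big\|_{Q/k}\le\frac{C\delta\eta^kd}{A\delta_0}.$$
Taking $A\ge2C/\delta_0$ proves the first two bounds in (10). None of the constants depends on $k$ or $K$. ∎

We now return to the real noise. Let $\varepsilon=\bar y-E\bar y\in\mathbb R^n$, and take $(S,\theta)=(S_0,\theta_0)$. For real $w$ and an even integer $q'$ with $2\le q'\le q$, Lemma 4 gives
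$$E|w^\top G_k(\varepsilon)|^{q'}=E\{w^\top G_k(\varepsilon^{\theta_0})\}^{q'}\le E|w^\top G_k(\varepsilon^{\theta_0})|^{q'}.$$
Hence, by (7) and (10),
$$\|w^\top G_k(\varepsilon)\|_{q'}\le CM\sqrt{q'}\,|w|_2\,\eta_q^{k-1}.\tag{14}$$
Apply this to the rows of $R$ and enlarge $A$ once more. For even $q$ we get
$$\|\zeta_{k,i}(\varepsilon)\|_q\le e^{-3}\delta\eta_q^k.\tag{15}$$
The constants $\delta_0$ and $A$ are now fixed.

## 5. Proof of Theorem 1

Let $q$ be the least even integer with $q\ge\log n$, and let $\eta=\eta_q$. By (A3), $M\eta\to0$, so we may assume $\eta\le1/2$.

We have $\sum_{k\ge2}\delta\eta^k\le CK^4M^2h\log n$. Summing (9) therefore gives, for regular $S,S'$ and $\theta,\theta'\in\Omega$,
$$|c^S(\theta)-c^{S'}(\theta')|_2\le\kappa_n\Big(|\theta-\theta'|_2+\sqrt{\ell\,|S\triangle S'|}\Big),\qquad\kappa_n=C(K^8M^4h\ell)^{1/2}\to0.\tag{16}$$

From now on $R,W,G_k,\zeta_k$ are formed at $(S_0,\theta_0)$ and evaluated at the real noise $\varepsilon$. Put
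$$G=\sum_{k\le K}G_k,\qquad\tilde\theta=\theta_0+RG,\qquad\Psi(\theta)=y+c^{S_0}(\theta)-\mu(\theta).$$

*Step 1: truncation.* Let $\xi=y-\mu(\theta_0)-\varepsilon$. In the bounded case $\xi=0$. Otherwise $P(|y_i|>M)\le2n^{-6}$, and Cauchy–Schwarz gives $|E(y_i-\bar y_i)|\le Cn^{-3}$. In both cases $|\xi|_2=o_P(1)$.

*Step 2: $\tilde\theta$ nearly solves (3).* By (15), Markov's inequality and a union bound, with probability at least $1-Kn^{-2}$ we have
$$|\zeta_k|_\infty\le\delta\eta^k\qquad\text{for all }k\le K .$$
Work on this event. Then $|\tilde\theta-\theta_0|_\infty\le\eta$. Also $Z(t)=\sum_{k\le K}t^k\zeta_k$ satisfies $|Z(t)|_\infty\le K\delta$ for $|t|\le1/\eta$. By Lemma 5, the $k$th Taylor coefficient of $H_{K+1}(t,Z(t))$ has sup norm at most $C\eta^k$, for every $k$.

The first term of (1) vanishes to second order in $z$, and the $l$th summand is $t^lO(z)$. So the coefficients of orders $0$ and $1$ vanish. For $2\le k\le K$, the coefficient of order $k$ involves only $\zeta_j$ and $c_l$ with $j,l<k$, and hence equals $F_k$. Therefore
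$$H_{K+1}(1,Z(1))=\sum_{k=2}^KF_k+\Delta,\qquad|\Delta|_\infty\le C\eta^{K+1}.$$

In cases (ii) and (iii) of (A3), this gives $|\Delta|_2\le C\sqrt n\,\eta^{K+1}\to0$. In case (i), $|\Delta|_2^2\le C\sum_i\zeta_{1,i}^4$. The $\varepsilon_i$ are independent and centred with bounded fourth moments, so
$$E\sum_i\zeta_{1,i}^4\le C\sum_i(\Pi_{S_0})_{ii}^2\le Chs\to0 .$$
Thus $|\Delta|_2=o_P(1)$ in every case. By (1) and (2),
$$\Psi(\tilde\theta)=\xi+\varepsilon-WZ(1)+\sum_{k=2}^Kc_k(\theta_0)+H_{K+1}(1,Z(1))=(I-WR)G+\xi+\Delta .$$
Since $X_{S_0}^\top(I-WR)=0$, we conclude that $|\Pi_{S_0}\Psi(\tilde\theta)|_2=o_P(1)$.

*Step 3: an exact solution.* By regularity and (16), for large $n$,
$$\langle\Psi(\theta)-\Psi(\theta'),\theta-\theta'\rangle\le-\frac{|\theta-\theta'|_2^2}{2B}\qquad(\theta,\theta'\in V_{S_0}\cap\Omega).\tag{17}$$
This gives uniqueness.

For large $n$, the ball in $V_{S_0}$ of radius $1/(2B)$ about $\tilde\theta$ lies in $\Omega$. By (17) and Step 2, with probability tending to one, $\Pi_{S_0}\Psi$ points strictly inwards on the boundary of this ball. Brouwer's theorem then gives a zero $\theta^*=X\beta^*$. By (17) again,
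$$|\theta^*-\tilde\theta|_2\le2B|\Pi_{S_0}\Psi(\tilde\theta)|_2=o_P(1).$$
Since $\Psi$ is $C$-Lipschitz on $\Omega$,
$$\theta^*-\theta_0=RG+o_P(1),\qquad\Psi(\theta^*)=(I-WR)G+o_P(1),\tag{18}$$
where both remainders are measured in $|\cdot|_2$. In particular $|\theta^*-\theta_0|_\infty=o_P(1)$.

*Step 4: the limit law.* By (14) with $q'=2$,
$$\|w^\top(G-\varepsilon)\|_2\le CM\eta|w|_2=o(|w|_2).\tag{19}$$
Applying this to the rows of $R$ gives $E|RG|_2^2\le C|R|_F^2\le Cs$. Hence $|\theta^*-\theta_0|_2=O_P(\sqrt s)$.

Put $w=X_{S_0}\mathcal I^{-1/2}v\in V_{S_0}$. Then
$$w^\top Ww=1,\qquad RWw=w,\qquad|w|_2\le C,\qquad|w|_\infty\le C\sqrt h .$$
By (18), (19) and Step 1, the left side of (4) equals
$$w^\top W(\theta^*-\theta_0)=w^\top G+o_P(1)=w^\top\{y-\mu(\theta_0)\}+o_P(1).$$
The last sum has variance one, and its Lyapunov ratio is at most $C\sum_i|w_i|^3\le C\sqrt h\to0$. This proves (4). ∎

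## 6. Proof of Theorem 2

### Part (a)

Let $w$ be deterministic with $|w|_2\le C$. In the unbounded case suppose also that $|w|_\infty\le C\ell^{-1/2}$. Hoeffding's inequality in the bounded case, and Bernstein's otherwise, give
$$P(|w^\top\varepsilon|>C\sqrt\ell)\le2e^{-2\ell}.$$
Apply (14) with $q'=q$ the least even integer that is at least $2\ell$. By (A3) we still have $M\eta_q\to0$, so $\|w^\top(G-\varepsilon)\|_q\le C\sqrt\ell$. Markov's inequality now gives
$$P(|w^\top G|>C\sqrt\ell)\le3e^{-2\ell}.\tag{20}$$

By (A4), Lemma 3 and $h\ell\to0$, the bound (20) applies to the vectors
$$\sqrt n\,X_{S_0}\mathcal I^{-1}e_j\quad(j\in S_0),\qquad n^{-1/2}(I-RW)X_j\quad(1\le j\le p).$$
There are at most $2p$ of them. Put $\gamma=n^{-1}X^\top\Psi(\theta^*)$. By (18), the inner products of these vectors with $G$ equal $\sqrt n(\beta_j^*-\beta_{0j})$ and $\sqrt n\,\gamma_j$ respectively, up to errors that are $o_P(1)$ uniformly in $j$.

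Take a union bound, with $C_0$ large. With probability tending to one,
$$|\beta^*-\beta_0|_\infty\le\frac{C_0}4\sqrt{\frac\ell n},\qquad\min_{j\in S_0}|\beta_j^*|\ge\frac{3a\lambda}2,\qquad\gamma_{S_0}=0,\qquad|\gamma|_\infty\le\frac\lambda4.\tag{21}$$

Put $c^*=c^{S_0}(\theta^*)$. Near $\beta^*$, the function $\mathcal L(\,\cdot\,;y+c^*)$ is concave, and it is strictly concave in the coordinates of $S_0$. Its gradient at $\beta^*$ is $\gamma$. Near $\beta^*$ the penalty is constant in the coordinates of $S_0$, and it grows at rate at least $\lambda/2$ in each other coordinate. So (21) makes $\beta^*$ a strict local maximizer.

### Part (b)

The argument is deterministic on the event (21). Split any vector $v$ into blocks of $s$ coordinates, in decreasing order of magnitude. The first line of (5) then gives
$$|Xv|_2\le\sqrt{Bn}\,\big(|v|_2+|v|_1/\sqrt s\big).\tag{22}$$
Define
$$\varrho_m=|\beta^{(m)}-\beta^*|_2,\qquad E_m=\{j:|\beta_j^{(m)}-\beta_j^*|>a\lambda/2\},\qquad\Delta_m=\sqrt{B/n}\,|c^{(m)}-c^*|_2 .$$
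The weight $p_\lambda'(|\beta^{(m)}_j|)$ is zero on $S_0\setminus E_m$, and it is at least $\lambda/2$ outside $T=S_0\cup E_m$. For $m\ge1$ we also have $\hat S^{(m)}\triangle S_0\subset E_m$.

*One step.* Suppose that
$$|E_m|\le s,\qquad\Delta_m\le\lambda\sqrt s/8.\tag{23}$$
Let $\beta^*+v$ be any feasible point whose objective value in (6) is at least that of $\beta^*$. Put
$$D=\frac1n\int_0^1(1-t)\,v^\top X^\top W(\theta^*+tXv)Xv\,dt\ \ge0 .$$
Comparing the two objective values and using (21) and (22) gives
$$D+\frac\lambda4|v_{T^c}|_1\le\lambda|v_{E_m}|_1+\Delta_m\big(|v|_2+|v|_1/\sqrt s\big).$$
Since $|v|_1\le\sqrt{2s}\,|v|_2+|v_{T^c}|_1$, it follows that
$$D+\frac\lambda8|v_{T^c}|_1\le\big(\lambda\sqrt{|E_m|}+3\Delta_m\big)|v|_2\le\frac{11}8\lambda\sqrt s\,|v|_2 .$$
Hence $|v|_1\le13\sqrt s\,|v|_2$, and (5) gives $D\ge|v|_2^2/(2B)$. The set of such $v$ is therefore compact, so the maximum in (6) is attained. Every maximizer satisfies
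$$\varrho_{m+1}\le2B\big(\lambda\sqrt{|E_m|}+3\Delta_m\big)\le3B\lambda\sqrt s,\qquad|X(\beta^{(m+1)}-\beta^*)|_2\le14\sqrt{Bn}\,\varrho_{m+1}.\tag{24}$$

*Induction.* At $m=0$ we have $E_0=S_0$ and $c^{(0)}=0=c^\emptyset(\theta^*)$. Then (16) gives $\Delta_0\le\sqrt B\,\kappa_n\lambda\sqrt s$, so (23) holds for large $n$.

Let $m\ge1$, and suppose (24) holds at the previous step. Since $a\ge16B$,
$$\lambda\sqrt{|E_m|}\le\frac{2\varrho_m}a\le\frac{\varrho_m}{8B}\le\lambda\sqrt s .$$
So $|\hat S^{(m)}|\le2s$, and $\hat S^{(m)}$ is regular. By (16) and (24), for $n$ large, uniformly in $m$,
$$\Delta_m\le C\kappa_n\big(\varrho_m+\lambda\sqrt{|E_m|}\big)\le\frac{\varrho_m}{24B}\le\frac{\lambda\sqrt s}8 .$$
Thus (23) holds again, and (24) gives $\varrho_{m+1}\le\varrho_m/2$. Together with $\varrho_1\le3B\lambda\sqrt s$, this proves (b). ∎

## 7. Random designs and sharpness

The theorems do not require bounded linear predictors. In particular they cover the usual random-design logistic model.

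**Proposition 7.** *Consider logistic regression with i.i.d. rows $x_i$. Suppose that, for a fixed $L$ and all unit vectors $v$,*
$$\|x_i^\top v\|_{\psi_2}\le L,\qquad E(x_i^\top v)^2\ge1/L .$$
*Suppose also that $|\beta_0|_2\le L$ and $s\ell=o(n)$. Then there are $B,L'$ depending only on $L$ such that, with probability tending to one, (A1), (A2), (A4) and (A5) hold with $\Omega=\{|\theta|_2\le L'\sqrt n\}$ and $h=O(s\ell/n)$. If the entries are bounded, one can take $h=O(s/n)$.*

*Proof.* Constants here depend on $L$. Bernstein's inequality gives $|\theta_0|_2\le C\sqrt n$ with probability tending to one. So (A1) holds with $L'=C+1$. Bernstein's inequality and a union bound over a net of $2s$-sparse unit vectors, of size $e^{O(s\ell)}$, give the first line of (5).

Let $\phi(t)=\min(t^2,1)$. By the Paley–Zygmund inequality, there is $\kappa>0$ with $E\phi(x_i^\top v)\ge3\kappa$ for all unit $v$. Symmetrization and contraction give
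$$E\sup_{|v|_2=1,\ |v|_1\le13\sqrt s}\Big|\frac1n\sum_i\phi(x_i^\top v)-E\phi(x_1^\top v)\Big|\le C\sqrt{s\ell/n}\to0 .$$
So all these empirical averages exceed $2\kappa$ with probability tending to one.

Each $\theta\in\Omega$ has at most $\kappa n$ coordinates larger than $L'/\sqrt\kappa$ in modulus. Discarding them gives $v^\top X^\top W(\theta)Xv\ge\mu'(L'/\sqrt\kappa)\kappa n$. This is the second line of (5).

Regularity follows as after Theorem 2, since $\max_{i,j}x_{ij}^2\le C\ell$ with probability tending to one. ∎

The next example shows that $s=o(\sqrt n)$ is sharp for $K=1$. It exhibits the classical bias phenomenon [7] within our assumptions. Any local maximizer of $\mathcal Q(\,\cdot\,;y)$ with support $S_0$ and active coefficients larger than $a\lambda$ in modulus is the oracle MLE.

**Proposition 8.** *There are logistic models with $s=\sqrt n$ that satisfy every assumption of Theorem 2 for $K=1$ except $hs\to0$, and in which the standardized first coordinate of the oracle MLE does not converge to $N(0,1)$.*

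*Proof.* Let $p=s=4^k$ and $n=s^2$. Put
$$\mathsf H=\begin{pmatrix}1&1\\1&-1\end{pmatrix}^{\otimes2k},\qquad f=\big((1,1,1,-1)^\top\big)^{\otimes k},$$
so that $\mathsf Hf=\sqrt s\,f$. Form $X$ by repeating each row of $\mathsf H$ exactly $s$ times, and let $\beta_0=2e_1+f/\sqrt s$. Then
$$X^\top X=nI,\qquad h=1/s,\qquad\theta_{0i}\in\{1,3\},\qquad\min_j|\beta_{0j}|=n^{-1/4}.$$
The assumptions hold with $\Omega=[0,4]^n$.

Let $\pi_j$ and $\hat\pi_j$ be the true and empirical success probabilities in the $j$th group of repeated rows. Then $\max_j|\hat\pi_j-\pi_j|=o_P(1)$, and the MLE satisfies $\hat\beta_1=s^{-1}\sum_j\operatorname{logit}\hat\pi_j$. The logit is strongly convex near each $\pi_j$. So for some $\kappa>0$, with probability tending to one,
$$\sqrt n(\hat\beta_1-\beta_{01})\ge\sum_j\frac{\hat\pi_j-\pi_j}{\pi_j(1-\pi_j)}+\kappa\sum_j(\hat\pi_j-\pi_j)^2 .$$
The first sum is asymptotically centred normal with variance $n(\mathcal I^{-1})_{11}\asymp1$. The second sum has mean bounded away from zero and variance $O(1/s)$. The claim follows. ∎

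For least squares, $h\to0$ suffices for asymptotic normality of all contrasts [9]. For logistic regression, some rate for $h$ is necessary, whatever the estimator. The proof uses the failure of identification in short binary panels (compare [20]).

**Proposition 9.** *There is a sequence of logistic designs with $p=s$ and $h\to0$, and a coefficient $\gamma$ with inverse Fisher information $O(1/n)$, such that every estimator satisfies*
$$\sup_{|X\beta|_\infty\le3}P_\beta\big(|\hat\gamma-\gamma|\ge1/\log n\big)\ge\tfrac12 .$$

*Proof.* Let $T$ be even, and let $w_1,\dots,w_T\in[1,2]$ be rationally independent. Take $N$ groups of size $T$, so that $n=NT$, with
$$\theta_{ji}=\alpha_jw_i+\gamma(-1)^i .$$
The cosine of the angle between $(w_i)$ and $((-1)^i)$ has modulus at most $1/2$. Hence $|\theta|_2^2\ge\frac12(T\sum_j\alpha_j^2+n\gamma^2)$. This gives $h\le10/T$ and the claim about the information.

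Let $f_{\alpha,\gamma}(y)$, for $y\in\{0,1\}^T$, be the law of one group, and put $\bar f_\gamma=\int_0^1f_{\alpha,\gamma}\,d\alpha$. The $2^T$ functions $\alpha\mapsto f_{\alpha,0}(y)$ are distinct exponentials divided by a common factor, so they are linearly independent. Hence there are bounded functions $\phi_y$ with
$$\int_0^1\phi_y(\alpha)f_{\alpha,0}(y')\,d\alpha=\mathbf 1\{y=y'\}.$$
For a small enough $\gamma_T\in(0,1)$, the function
$$\pi(\alpha)=1+\sum_y\phi_y(\alpha)\{\bar f_{\gamma_T}(y)-\bar f_0(y)\}$$
is nonnegative on $[0,1]$. It satisfies $\int_0^1\pi(\alpha)f_{\alpha,0}\,d\alpha=\bar f_{\gamma_T}$. Summing over $y$ shows that $\pi$ is a probability density.

Thus, for every $N$, the data have the same law in two cases: $\gamma=0$ with the $\alpha_j$ i.i.d. from $\pi$, and $\gamma=\gamma_T$ with the $\alpha_j$ i.i.d. uniform. Choose $N$ so large that $\gamma_T\ge2/\log n$. Then any estimator errs by at least $1/\log n$ with probability at least $1/2$ in one of the two cases. Let $T\to\infty$. ∎

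Finally, two standard information bounds give the optimality claims of the abstract. Consider logistic regression with $s\le n$, $p\ge n^2$ and $|X_j|_2^2\le Bn$.

* The data take only $2^n$ values. So the average probability of exact recovery over all supports of size $s$ is at most $2^n/\binom ps$. Uniform recovery therefore requires $s\log p=O(n)$.
* Fix $s-1$ coefficients, and place one more, of size $\beta_{\min}$, in any of the remaining $p-s+1$ positions. The pairwise Kullback–Leibler divergences are at most $Bn\beta_{\min}^2/2$. By Fano's inequality, uniform recovery requires $\beta_{\min}\gtrsim\sqrt{\log p/n}$.

I do not know the smallest power of $\log n$ that can replace $(\log n)^8$.
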